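# Atomic hopping delays but does not arrest the relaxation of the collective magnetization of a 3D array of dipolar S=3 atoms

Claude

*Autonomous unpublished manuscript*

**Abstract.** In lattices of chromium atoms, the collective spin length decays more slowly than in simulations of frozen spins and appears to settle at a nonzero value. Atomic motion has been proposed as the cause. We treat the quantum dynamics of $S=3$ dipoles hopping incoherently in a partially filled 3D lattice, without truncating the interaction or approximating the state. We prove that fast hopping postpones the decay by an arbitrarily long time, but that no nonzero hopping rate sustains a plateau: the total time spent above any given spin length is bounded independently of the atom number. For frozen or coherently tunneling atoms of any spin, we prove that the transverse spin length of a large 3D sample vanishes in thermal states at every positive or negative temperature.

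---

Magnetic atoms in optical lattices realize large-spin models whose dynamics is out of reach of exact simulation [1]. Their collective spin length is a natural benchmark, because it measures coherences to which the Zeeman populations are blind. Whether it survives at long times also matters for metrology, since transverse order is believed to underlie scalable spin squeezing [2].

Gabardos *et al.* [3] measured this quantity for about $10^4$ chromium atoms. It decayed more slowly than in semiclassical simulations of frozen spins, and a fit gave an asymptote of $0.15$, out of an initial value of $3$. The authors suggested tunneling activated by lattice heating. They mimicked it with static random positions, which reproduced the slower decay but not the asymptote. A later experiment with repeated echo pulses recovered the deep-lattice results and treated tunneling with hydrodynamic and two-site toy models [4]. Related theories of itinerant dipoles are numerical [5,6], and the classic theory of motional narrowing is perturbative [7]. These works leave open whether motion can produce a plateau.

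Here we answer this question for a model in which the atoms actually hop. We prove that hopping slows the decay and that it forces the spin length to zero. No thermalization hypothesis is used, and the bounds are uniform in the atom number although the $1/r^3$ couplings are not summable. We then rule out a thermal plateau for frozen or coherently tunneling atoms.

Our first result adapts the entropy-production method of Ref. [8] and the commutator idea behind hypocoercivity [9]. The second is a relative of the Mermin–Wagner theorem [10] and of Griffiths' theorem on the free energy of dipoles [11]. Its closest precedent known to us is the absence of magnetization for classical spins with summable antialigning tails [12]. The dipolar couplings treated here are instead nonsummable and of both signs, and the spins are quantum. That they can favor a transverse helix is known from nuclear magnetism [13].

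We set $\hbar=1$. In a strong field along $z$, the interaction is

$$
H_{\rm dd}=\sum_{i>j}V_{ij}h_{ij},\qquad h_{ij}=S_i^zS_j^z-\tfrac12\left(S_i^xS_j^x+S_i^yS_j^y\right), \tag{1}
$$

with $V_{ij}=c_0(1-3\cos^2\theta_{ij})/r_{ij}^3$ and $c_0=\mu_0(g\mu_B)^2/4\pi$. Spin operators vanish on empty sites. We denote by $d$ the smallest distance between sites and set $V_d=c_0/d^3$. With $\mathbf J=\sum_i\mathbf S_i$, we study

$$
\ell=\frac{|\langle J^+\rangle|}{N},\qquad \ell_{\rm rms}^2=\frac{\langle J_x^2+J_y^2\rangle}{N^2}.
$$

The second quantity is the one accessible when the Ramsey phase is random, as in Ref. [3].

Consider a box of $L^3$ sites of a Bravais lattice, with at least one axis not at the magic angle. Initially each site independently holds one $S=3$ atom with probability $f\in(0,1)$, and $N=fL^3$. Each atom hops to each empty neighboring site at a rate $\gamma$, carrying its spin:

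$$
\dot\rho=-i\Big[H_{\rm dd}+\sum_iW_i(t),\rho\Big]+\gamma\sum_e\left(Y_e\rho Y_e-\rho\right). \tag{2}
$$

Here $Y_e$ exchanges the two sites of the bond $e$ if exactly one is occupied, and is the identity otherwise. The term $W_i(t)$ acts on the spin at site $i$ and has norm at most $E_0$. It can describe field inhomogeneities, tensor light shifts or a drive. We also allow ideal $\pi$ pulses about axes in the $xy$ plane. Hopping conserves $\mathbf J$ exactly, so by itself it causes no decay.

***Theorem 1.*** *There is a constant $A$, depending only on $f$ and on the shape and orientation of the lattice cell, with the following properties.*

*(a) Let $W_i=0$ and let all spins start along $x$. If $\gamma\ge V_d$ and $L\ge(\gamma/V_d)^{1/2}$, then*

$$
\ell(t)\ge 3-A\,e^{AV_dt}\,(V_d/\gamma)^{9/50}. \tag{3}
$$

*(b) Let $\gamma>0$, $0<\epsilon<1$ and $L\ge A\epsilon^{-5/3}$. For any initial spin state, any $W_i(t)$ and any pulse sequence, the times $t\ge0$ at which $\ell(t)>\epsilon$ have total length at most*

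$$
T_\epsilon=A\left[\frac{\gamma}{V_d^2\,\epsilon^2}+\frac{(1+E_0/V_d)^2}{\gamma\,\epsilon^4}\right]. \tag{4}
$$

*The same bound holds for the times at which $\ell_{\rm rms}^2(t)>\epsilon$.*

By part (a), the spin length stays near its maximum for a time at least of order $V_d^{-1}\ln(\gamma/V_d)$. This establishes the slowdown proposed in Ref. [3], in the regime of fast hopping. Part (b) excludes a plateau. Indeed, the slope of $\ell(t)$ is bounded uniformly in $L$ at fixed $E_0$, so every large-sample limit of $\ell(t)$ tends to zero as $t\to\infty$. The first term of Eq. (4) is the motional narrowing time $\gamma/V_d^2$.

The mechanism is as follows. Hopping produces entropy unless the spin state is insensitive to where the atoms sit, and at most $N\ln7$ can be produced. Now compare the four configurations generated by the hops of two nearby atoms. In the alternating sum of their Hamiltonians, all external fields and all couplings to other atoms cancel, and only the pair operator $h$ remains. Low entropy production thus forces the state to be nearly stationary under $h$. The spectrum of $h$ shows that such a state has no transverse magnetization.

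We next consider atoms that are frozen or tunnel coherently. The sites may now be arbitrary points separated by at least $d$. We only require that the balls of diameter $d$ around them fit in a sphere of radius $R>d$, which includes the Mott shell of Ref. [3]. There are $N$ bosons or fermions of any spin $S$, in finitely many bands, with at most $n_{\max}$ per site. The operator $\mathbf S_i$ is the total spin of site $i$.

Let $H=H_{\rm dd}+\sum_\alpha W_\alpha$, where each $W_\alpha$ conserves $J_z$ and shifts $\mathbf G=\sum_i\mathbf r_iS_i^z$ by a definite vector, $[\mathbf G,W_\alpha]=\mathbf a_\alpha W_\alpha$. Define

$$
E_1=192\,S(n_{\max}S+1)V_d+\frac8N\sum_\alpha\|W_\alpha\|\sqrt{|\mathbf a_\alpha|/d}.
$$

Traps, Zeeman fields, tensor light shifts, contact interactions and Ising couplings have $\mathbf a_\alpha=0$, so their strength is irrelevant. Tunneling and superexchange contribute an amount independent of $N$ at fixed density.

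***Theorem 2.*** *Let $\rho_\beta\propto e^{-\beta H}$ with $\beta\ne0$, possibly restricted to a sector of fixed $J_z$. Every state $\sigma$ on the same space obeys*

$$
\ell_{\rm rms}^2(\sigma)\le\frac{8R^3}{Nd^3}\left[\frac{E_1}{V_d\ln^2(R/d)}+\frac{D(\sigma\|\rho_\beta)}{N|\beta|V_d}\right], \tag{5}
$$

*where $D$ is the relative entropy. Ground states and states of highest energy obey Eq. (5) without its last term.*

Taking $\sigma=\rho_\beta$ at fixed density gives $\ell_{\rm rms}=O(1/\ln N)$, uniformly in temperature. Thus no ferromagnetic superexchange, however strong, produces uniform transverse order in a 3D dipolar array.

One may also take for $\sigma$ the time-averaged state of an experiment, with $\beta$ matched to its energy. Then $D$ is the entropy by which $\sigma$ falls short of equilibrium. At fixed $\beta\neq0$, a plateau requires this deficit to be extensive.

Three limitations should be kept in mind.

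- The constants are not optimized. The theorems exclude a true asymptote in large samples, but give no useful numerical bound for $10^4$ atoms at 100 ms.
- Theorem 1(b) applies to each fixed pulse sequence, such as that of Ref. [4]. A single echo whose pulse time moves with the readout time is covered when the field is uniform. In an inhomogeneous field, Eq. (4) bounds the duration of each revival, not its height.
- We do not prove that frozen atoms thermalize, and Theorem 2 does not exclude helical order.

*In conclusion*, the two anomalies reported in Ref. [3] have a different status. Incoherent motion can slow the relaxation of the collective spin. A nonzero asymptote cannot be produced by such motion, nor by thermalization with or without tunneling. Within these models, a residual spin length in a large sample must be a transient, an echo revival, or a failure of the coherent dynamics to thermalize.

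## Supplemental Material

### Dipolar sums

Let $\chi_i$ be the indicator of the ball of diameter $d$ around site $i$, normalized to unit integral. For complex numbers $c_i$, put $u=\sum_ic_i\chi_i$. Let $P$ be the Fourier multiplier $k_z^2/k^2$.

Following Onsager [14], we use the fact that disjoint uniform balls interact like point dipoles. Since also $\langle\chi_i,P\chi_i\rangle=\|\chi_i\|^2/3$,

$$
\sum_{i\ne j}V_{ij}\bar c_ic_j=4\pi c_0\langle u,(P-\tfrac13)u\rangle,\qquad \|u\|^2=\frac{6}{\pi d^3}\sum_i|c_i|^2. \tag{6}
$$

Hence the matrix $V$ has norm $\|V\|\le16V_d$. Bounds on such matrices remain valid when the $c_i$ are operators, as one sees by diagonalizing the matrix.

Balls of diameter $\xi d$, with $\xi\ge1$, define in the same way a matrix $V^\xi$. It vanishes on the diagonal, equals $V$ for $r_{ij}\ge\xi d$, and has entries bounded by $16V_d/\xi^3$. Its norm is at most a constant times $V_d$, because each point lies in $O(\xi^3)$ balls.

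### Entropy production

In the proof of Theorem 1 we set $V_d=1$ and $\Gamma=1+E_0$. Constants $C,c>0$ depend only on $f$ and the lattice. The $\pi$ pulses leave $H_{\rm dd}$, $Y_e$, $\ell$ and $\ell_{\rm rms}$ invariant. In the toggling frame they only modify $W_i(t)$, so we omit them.

The state remains block diagonal in the occupations $n_i$. These follow the symmetric exclusion process, for which independent filling is stationary. The entropy of $\rho$ therefore stays between the constant entropy of the occupations and that value plus $N\ln7$. By Eq. (2), it grows at the rate $\gamma\sum_eD(\rho\|Y_e\rho Y_e)$.

We use the inequality $D(\rho\|\sigma)\ge\|\sqrt\rho-\sqrt\sigma\|_2^2$ [15]. With

$$
\delta_e=\|\sqrt\rho-Y_e\sqrt\rho\,Y_e\|_2^2,\qquad \Delta(t)=L^{-3}\sum_e\delta_e,
$$

it gives

$$
\int_0^\infty\Delta(t)\,dt\le\frac{\ln7}{\gamma}. \tag{7}
$$

For singular $\rho$, admix the stationary state with maximally mixed spins and pass to the limit.

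Suppose that $O^\dagger O\le\Theta$ and $OO^\dagger\le\Theta$, where $\Theta$ commutes with $Y_e$. For $\sigma=Y_e\rho Y_e$, write $\rho-\sigma=(\sqrt\rho-\sqrt\sigma)\sqrt\rho+\sqrt\sigma(\sqrt\rho-\sqrt\sigma)$. The Cauchy–Schwarz inequality gives

$$
|\langle O-Y_eOY_e\rangle|\le2\sqrt{\delta_e\langle\Theta\rangle}. \tag{8}
$$

In particular, $|\langle O\rangle|\le\|O\|\sqrt{\delta_e}$ if $O$ is odd under $Y_e$.

We also need to replace occupation numbers by their mean. Let $K$ be either $1$ or $J^-/L^3$. Both commute with every $Y_e$. Let $O$ be $K$ times an operator of norm at most $C$ that acts on at most three sites and commutes with all occupations. Let $z$ be another site, and let $O_x$ be the translate of $O$ by $x$. For every integer $b\ge1$,

$$
L^{-3}\sum_x|\langle O_x(n_{z+x}-f)\rangle|\le C\eta,\qquad \eta=b\sqrt\Delta+b^{-3/2}+\frac bL. \tag{9}
$$

To prove this, choose $b^3$ sites and join each to $z$ by a path of at most $Cb$ bonds avoiding the three sites. This is possible because deleting three sites from a 3D lattice causes only bounded detours. Discard the fraction $Cb/L$ of translations for which a path leaves the box.

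Let $\bar n$ be the mean occupation of the chosen sites. Then $n_z-\bar n$ is an average of telescoping sums of differences $n_u-n_v$ along the paths. Each operator $O(n_u-n_v)$ is odd under $Y_{uv}$. After averaging over translations, each step costs at most $C\sqrt\Delta$, for a total of $Cb\sqrt\Delta$. Finally, independence of the occupations gives $|\langle O(\bar n-f)\rangle|\le Cb^{-3/2}$. This proves Eq. (9).

### Slowdown by fast hopping

We prove Theorem 1(a). Put $\nu=L^{-3}\sum_i\langle3n_i-S_i^x\rangle$, so that $\nu(0)=0$ and $\ell\ge3-\nu/f$. The operators $T_i=S_i^y+iS_i^z$ satisfy

$$
T_i^\dagger T_i\le6(3n_i-S_i^x),\qquad [T_i,T_i^\dagger]=2S_i^x\le6.
$$

Since $h_{ij}=\frac32S_i^zS_j^z-\frac12\mathbf S_i\cdot\mathbf S_j$ and hopping conserves $J_x$,

$$
\dot\nu=\tfrac34\,{\rm Im}\sum_{r\ne0}V(r)\,g_2(r),\qquad g_2(r)=L^{-3}\sum_x\langle T_xT_{x+r}\rangle. \tag{10}
$$

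Let $U$ be the uniform probability distribution on lattice vectors with $0<|r|\le\xi d$. Define

$$
s_0=\sum_r(V-V^\xi)(r),\qquad \tilde V=V^\xi+s_0U.
$$

The finite sum $s_0$ is the Fourier transform of $V-V^\xi$ at zero, so $|s_0|\le\|V-V^\xi\|\le C$. Thus $\|\tilde V\|\le C$ and $\sum_r\tilde V(r)^2\le C\xi^{-3}$.

For $Q_j=\sum_i\tilde V_{ij}T_i$, the relations above give

$$
L^{-3}\sum_j\langle Q_jQ_j^\dagger\rangle\le6\|\tilde V\|^2\nu+6\sum_r\tilde V(r)^2.
$$

Applying Cauchy–Schwarz to $\sum_j\langle Q_jT_j\rangle$, we obtain

$$
\Big|\sum_r\tilde V(r)g_2(r)\Big|\le C(\nu+\xi^{-3}). \tag{11}
$$

The remainder $V-\tilde V$ is supported on $0<|r|\le\xi d$. It sums to zero, and its absolute sum is at most $C(1+\ln\xi)\le C\xi$.

For neighboring sites $v,v'\ne x$, the hop $Y_{vv'}$ maps $T_xT_v(1-n_{v'})$ to $T_xT_{v'}(1-n_v)$. By Eq. (8) these have nearly equal expectations, and by Eq. (9) each hole factor can be replaced by $1-f$. Hence $|g_2(r)-g_2(r')|\le C\eta$ for neighboring nonzero vectors $r,r'$. Any two vectors in the support are joined by at most $C\xi$ steps avoiding zero. Therefore

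$$
\dot\nu\le C\left(\nu+\xi^{-3}+\xi^2\eta\right).
$$

By Eq. (7), $\int_0^t\sqrt\Delta\le(t\ln7/\gamma)^{1/2}$. Choose $b=\lceil\gamma^{1/5}\rceil$ and $\xi=\gamma^{3/50}$. For $L\ge\gamma^{1/2}$, the quantities $\xi^{-3}$, $\xi^2b\gamma^{-1/2}$, $\xi^2b^{-3/2}$ and $\xi^2b/L$ are all $O(\gamma^{-9/50})$. Gronwall's inequality gives Eq. (3).

### Spectrum of a pair of atoms

For two $S=3$ spins, $h$ conserves $M=m_1+m_2$ and exchange symmetry. The matrix of $2h$ has diagonal elements $2m_1m_2$ and off-diagonal elements

$$
\langle m_1+1,m_2-1|2h|m_1,m_2\rangle=-\sqrt{\alpha_{m_1}\alpha_{m_2-1}},\qquad \alpha_m=\tfrac12(3-m)(4+m).
$$

The characteristic polynomials of its tridiagonal blocks are listed below. The floors of their roots follow from the signs at integer arguments. The spectrum is even in $M$.

| $M$ | symmetric | floors | antisymmetric | floors |
|---|---|---|---|---|
| 6 | $x-18$ | $18$ | none | none |
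| 5 | $x-9$ | $9$ | $x-15$ | $15$ |
| 4 | $x^2-14x+18$ | $1,12$ | $x-6$ | $6$ |
| 3 | $x^2+x-18$ | $-5,3$ | $x^2-9x-18$ | $-2,10$ |
| 2 | $x^3+4x^2-90x-324$ | $-10,-4,9$ | $x^2+6x-18$ | $-9,2$ |
| 1 | $(x+9)(x^2+13x-18)$ | $-15,-9,1$ | $x^3+10x^2-93x-558$ | $-14,-5,8$ |
| 0 | $x^4+28x^3+90x^2-2052x-9720$ | $-19,-13,-6,8$ | $(x+10)(x^2+18x-18)$ | $-19,-10,0$ |

Within each symmetry, adjacent rows share no eigenvalue. The operator $j^+=S_1^++S_2^+$ preserves exchange symmetry and raises $M$ by one, so it connects only different energies. Dividing each of its nonzero matrix elements by $i$ times the energy difference defines a fixed $49\times49$ matrix $B$ with

$$
i[h,B]=j^+. \tag{12}
$$

This is the only step that depends on $S=3$ beyond the values of constants. The theorem extends to any spin that passes the same finite check.

### Absence of a plateau with hopping

We prove Theorem 1(b). Take four consecutive sites $x,\,x+a,\,x+2a,\,x+3a$ along an axis with $V(a)\ne0$. Let $Y_1$ and $Y_2$ be the hops on the first and last bonds, and set

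$$
\sigma_1=n_x-n_{x+a},\qquad \sigma_2=n_{x+2a}-n_{x+3a},\qquad \Pi_x=\sigma_1^2\sigma_2^2.
$$

On the range of the projector $\Pi_x$, each of the two bonds holds exactly one atom. Let $h$, $B$ and $j^+$ act on the spins of these two atoms, and define

$$
F_x=K\sigma_1\sigma_2B.
$$

This operator is odd under both $Y_1$ and $Y_2$.

Let $H$ be the full Hamiltonian in Eq. (2). A term of $H$ that does not couple the two bonds commutes with $Y_1$ or with $Y_2$. Consequently, the part of $H$ that is odd under both is exactly $v\sigma_1\sigma_2h$, where

$$
v=\tfrac14\left[2V(2a)-V(a)-V(3a)\right]=-\tfrac{85}{432}V(a)\ne0.
$$

By Eq. (12), the part of $O_x=i[H,F_x]$ that is even under both hops is

$$
O_x^{++}=i[v\sigma_1\sigma_2h,F_x]=vK\Pi_xj^++O(L^{-3}). \tag{13}
$$

The error comes from $[h,K]$.

We now bound the other parts. Since $[H_{\rm dd},J^-]=-\frac32\sum_{i\ne j}V_{ij}S_i^-S_j^z$, the bound on $\|V\|$ gives

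$$
\|[H,J^\pm]\|\le C\Gamma L^3. \tag{14}
$$

For $u$ among the four sites, let $\Phi_u^\alpha=\sum_jV_{uj}S_j^\alpha$, summed over sites $j$ outside them. These fields commute with $Y_1$ and $Y_2$, and their commutators with $K$ are bounded by $C$. The operator $O_x$ is a sum of these twelve fields multiplied by bounded operators, plus a term of norm at most $C\Gamma$. Hence $O_x^\dagger O_x$ and $O_xO_x^\dagger$ are both at most

$$
\Theta_x=C\Big[\Gamma^2+\sum_{u,\alpha}(\Phi_u^\alpha)^2\Big].
$$

The bound on $\|V\|$ also gives $L^{-3}\sum_x\Theta_x\le C\Gamma^2$. This avoids the logarithmic divergence of $\sum_j|V_{uj}|$.

Apply Eq. (8) to $O_x$ with $Y_1$, and then to $\frac12(O_x+Y_1O_xY_1)$ with $Y_2$. Cauchy–Schwarz in $x$ yields

$$
L^{-3}\sum_x|\langle O_x-O_x^{++}\rangle|\le C\Gamma\sqrt\Delta. \tag{15}
$$

Put $F(t)=L^{-3}\sum_x\langle F_x\rangle$. Since $F_x$ is odd, $|F|\le C\sqrt\Delta$. Only bonds touching the four sites fail to commute with $F_x$. By Eq. (8), hopping therefore contributes at most $C\gamma\sqrt\Delta$ to $|\dot F|$.

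It remains to identify the main term in Eq. (13). It involves

$$
\Pi_xj^+=\sum_uS_u^+(1-n_{u'})(n_s+n_{s'}-2n_sn_{s'}),
$$

where $u$ runs over the four sites, $u'$ is its partner, and $\{s,s'\}$ is the other bond. We replace the occupations by $f$ one at a time, using Eq. (9). With $m(t)=\langle KJ^+\rangle/L^3$, Eqs. (13) and (15) then give

$$
\left|\,8f(1-f)^2v\,m(t)-\dot F(t)\right|\le C\left[(\Gamma+\gamma)\sqrt\Delta+\eta\right]. \tag{16}
$$

Hopping conserves $KJ^+$, so $|\dot m|\le C\Gamma$ by Eq. (14). Integrate Eq. (16) over $t'\in[t,t+\tau]$ with the weight $6(t'-t)(t+\tau-t')/\tau^3$, and integrate $\dot F$ by parts. With $\Delta_\tau(t)=\tau^{-1}\int_t^{t+\tau}\Delta$, the result is

$$
|m(t)|\le C\left[\Big(\Gamma+\gamma+b+\frac1\tau\Big)\sqrt{\Delta_\tau(t)}+b^{-3/2}+\frac bL+\Gamma\tau\right]. \tag{17}
$$

Choose $\tau=c\epsilon/\Gamma$ and $b=\lceil(c\epsilon)^{-2/3}\rceil$ with $c$ small, and take $L\ge A\epsilon^{-5/3}$ with $A$ large. The last three terms then contribute at most $\epsilon/2$. So $|m(t)|>\epsilon$ requires

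$$
\Delta_\tau(t)\ge \frac{\epsilon^2}{C(\gamma+\Gamma/\epsilon)^2}.
$$

By Eq. (7), $\int_0^\infty\Delta_\tau\,dt\le\ln7/\gamma$. Such times therefore have total length at most $C(\gamma+\Gamma/\epsilon)^2/(\gamma\epsilon^2)$.

Finally, $\ell=|m|/f$ for $K=1$, and $\ell_{\rm rms}^2=m/f^2+O(L^{-3})$ for $K=J^-/L^3$. Rescaling $\epsilon$ gives Eq. (4) in both cases.

### Thermal states

We prove Theorem 2 by showing that a magnetized state can both lose and gain energy under a spin twist $U_q=e^{iq\,\mathbf n\cdot\mathbf G}$. As in proofs of the Mermin–Wagner theorem, the twist is spread over many length scales.

Let $\Lambda=\ln(R/d)$. Draw $y\in[0,\Lambda]$ with density $2y/\Lambda^2$, set $s=e^{-y}/d$, and draw $q$ from the Cauchy distribution of width $s$. Then

$$
{\rm Prob}(s>k)=g(k)^2,\qquad \mathbb E\sqrt{sd}\le\frac{8}{\Lambda^2},
$$

where $g(k)$ is $\Lambda^{-1}\ln(1/kd)$ clipped to $[0,1]$. Let $\bar H_\pm=\mathbb E\,U_q^\dagger HU_q$, with $\mathbf n=\hat z$ for the upper sign and $\mathbf n=\hat x$ for the lower sign. We show that

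$$
\pm(\bar H_\pm-H)\le-\frac{c_0}{8R^3}(J_x^2+J_y^2)+\frac{NE_1}{\Lambda^2}. \tag{18}
$$

The average multiplies $W_\alpha$ by $\phi(\mathbf n\cdot\mathbf a_\alpha)$, where $\phi(\zeta)=\mathbb E\,e^{-s|\zeta|}$. Since $1-\phi(\zeta)\le\mathbb E\sqrt{s|\zeta|}$, these terms give the second part of $E_1$. The dipolar Hamiltonian changes by

$$
\tfrac14\sum_{i\ne j}V_{ij}\left[1-\phi(\mathbf n\cdot\mathbf r_{ij})\right](S_i^xS_j^x+S_i^yS_j^y).
$$

It suffices to bound this coefficient matrix. Let $u_q$ be built like $u$ from the numbers $c_ie^{iq\mathbf n\cdot\mathbf r_i}$, and normalize $\|u\|=1$. By Eq. (6), the quadratic form of the matrix, multiplied by the sign $\pm$, equals $\pi c_0I$, where

$$
I=\mathbb E\langle u_q,\mathcal Mu_q\rangle-\langle u,\mathcal Mu\rangle.
$$

Here $\mathcal M=1-P$ for the upper sign and $\mathcal M=P$ for the lower sign.

First replace $u_q$ by $e^{iq\mathbf n\cdot\mathbf r}u$. These unit vectors differ by at most $|q|d/2$, and $0\le\mathcal M\le1$. The error in $I$ is thus at most

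$$
\mathbb E\min(1,|q|d/2)\le\mathbb E\sqrt{|q|d/2}=\mathbb E\sqrt{sd}\le8/\Lambda^2.
$$

After this replacement, the twist averages $\mathcal M(\mathbf k)$ over shifts along $\mathbf n$. Let $k_n$ and $p$ be the components of $\mathbf k$ parallel and perpendicular to $\mathbf n$. For both signs, $\mathcal M=\kappa\,p^2/(p^2+k_n^2)$ with $\kappa\in[0,1]$ independent of $k_n$. Its Cauchy average at width $s$ is

$$
\mathcal M_s=\frac{\kappa\,p(p+s)}{(p+s)^2+k_n^2},\qquad |\partial_s\mathcal M_s|\le\frac{k\sqrt{\mathcal M}}{k^2+s^2}.
$$

Now $\mathbb E\mathcal M_s-\mathcal M=\int_0^\infty g(s)^2\partial_s\mathcal M_s\,ds$. Expand $g(s)^2$ around $g(k)$, using $|g(s)-g(k)|\le|\ln(s/k)|/\Lambda$ and $\int_0^\infty\partial_s\mathcal M_s\,ds=-\mathcal M$. This gives

$$
\mathbb E\mathcal M_s-\mathcal M\le-g(k)^2\mathcal M+\frac{2I_1}{\Lambda}g(k)\sqrt{\mathcal M}+\frac{I_2}{\Lambda^2}.
$$

Here $I_j=\int_0^\infty|\ln x|^j(1+x^2)^{-1}dx$. The value $I_1<1.84$ is twice Catalan's constant, and $I_2=\pi^3/8$. With $X=\|g\sqrt{\mathcal M}u\|$ and $I_1^2+I_2+8<16$, we obtain

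$$
I\le-\left(X-\frac{I_1}{\Lambda}\right)^2+\frac{16}{\Lambda^2}. \tag{19}
$$

To relate $X$ to the magnetization, let $\psi$ be the indicator of the enclosing sphere, of volume $\Omega=4\pi R^3/3$. Inside the sphere $\mathcal M\psi$ is a constant $\mu$, equal to $2/3$ for the upper sign and $1/3$ for the lower sign. This constant is also the angular average of $\mathcal M$. Therefore

$$
\mu\Big|\sum_ic_i\Big|=|\langle\mathcal M\psi,u\rangle|\le\sqrt{\mu\Omega}\,X+\|(1-g)\mathcal M\psi\|.
$$

We have $1-g(k)\le\Lambda^{-1}\max(0,\ln kR)$. The Fourier transform of $\psi$ is $4\pi R^3j_1(kR)/kR$, and the spherical Bessel function obeys $j_1(x)^2\le x^{-2}+x^{-4}$. Hence

$$
\|(1-g)\mathcal M\psi\|^2\le\frac{6\mu\Omega}{\pi\Lambda^2}\int_1^\infty j_1(x)^2\ln^2x\,dx\le\frac{6}{\pi}\cdot\frac{56}{27}\cdot\frac{\mu\Omega}{\Lambda^2}<\frac{4\mu\Omega}{\Lambda^2}.
$$

Thus $Z=\sqrt{\mu/\Omega}\,|\sum_ic_i|$ satisfies $Z\le X+2/\Lambda\le|X-I_1/\Lambda|+4/\Lambda$. Squaring and inserting into Eq. (19) gives $I\le-Z^2/2+32/\Lambda^2$. Restoring the normalization and using $\mu\ge1/3$,

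$$
\pi c_0I\le-\frac{c_0}{8R^3}\Big|\sum_ic_i\Big|^2+\frac{192V_d}{\Lambda^2}\sum_i|c_i|^2.
$$

Substitute $S_i^x$ and then $S_i^y$ for $c_i$, and use $\sum_i\mathbf S_i^2\le S(n_{\max}S+1)N$. This proves Eq. (18).

Finally, $U_q$ conserves $J_z$ and the entropy, so

$$
0\le\mathbb E\,D(U_q\sigma U_q^\dagger\|\rho_\beta)=D(\sigma\|\rho_\beta)+\beta\,{\rm Tr}\,\sigma(\bar H_\pm-H).
$$

Choosing the sign of $\beta$ in Eq. (18) yields Eq. (5). For states of lowest or highest energy, Eq. (18) combines directly with the variational principle.
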